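\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.1cm,top=2.3cm,right=2.1cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\diam}{\operatorname{diam}}

\title[Limits at infinity by counting cubes]
{Limits at infinity in fractional Sobolev spaces by counting cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Agarwal, Koskela and
Mohanta on limits at infinity in homogeneous fractional Sobolev spaces, for the
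full range of parameters.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the convergence at infinity of a function on $\R^n$, $n\geq2$,
whose fractional Sobolev seminorm is finite. In the first order case, a function
with gradient in $L^p(\R^n)$, $1\leq p<n$, has a representative that tends to one
and the same constant along almost every ray and almost every vertical line. The
radial statement is due to Uspenski\u{\i} and Timan, and the vertical one to
Fefferman \cite{Fe} and Portnov; see \cite{AKM} for references, and \cite{Mi} for
Riesz potentials. Kline, Koskela and Nguyen \cite{KKN} proved, in metric spaces,
that the convergence takes place outside a set that is thin at infinity.

Agarwal, Koskela and Mohanta found the fractional counterpart
\cite[Theorem~1.1]{AKM}, which is the result we reprove. The space
$\dot W^{s,p}_q(\R^n)$, the precise representative $u^*$ and thinness are
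recalled in Section~\ref{preli}.

\begin{theorem}\label{thm}
Let $0<s<1$ and $0<p,q<\infty$ satisfy $sp<n$. For every
$u\in\dot W^{s,p}_q(\R^n)$ there are a number $K\in\R$ and a set $E\subset\R^n$,
$(p,s)$-thin at infinity, such that
\[
\lim_{|x|\to\infty,\ x\notin E}u^*(x)=K.
\]
\end{theorem}

As in \cite{AKM}, radial and vertical limits follow by projecting $E$.

\begin{corollary}\label{cor}
Let $s,p,q,u$ and $K$ be as in Theorem~\ref{thm}.
\begin{enumerate}
\item[(i)] If $sp>1$, then $\lim_{t\to\infty}u^*(t\xi)=K$ for
$\mathcal H^{n-1}$-a.e.\ $\xi\in\mathbb S^{n-1}$.
\item[(ii)] If $V\subset\R^n$ is a subspace of dimension $n-d$, where
$1\leq d<sp$, then $u^*$ tends to $K$ at infinity in the plane $z+V^\perp$ for
$\mathcal H^{n-d}$-a.e.\ $z\in V$.
\end{enumerate}
\end{corollary}

The original proof of Theorem~\ref{thm} has three stages. Chains of growing cubes
that escape to infinity are built and compared, to show that the medians over
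distant unit cubes converge \cite[Lemma~4.1]{AKM}. A second chaining argument, a
choice of scale at each point and a selection of disjoint cubes give a weak type
inequality for the Hausdorff content \cite[Lemma~4.3]{AKM}. This inequality is
then applied at slowly decreasing levels, which come from a lemma on series.
Agarwal and V\"ah\"akangas \cite{AV} later treated Haj{\l}asz--Sobolev functions
on metric spaces, with exceptional sets described by a capacity. Their route to
fractional Sobolev spaces uses an embedding, the quasicontinuity theorem of
\cite{HKT}, a capacitary weak type inequality and a comparison of capacity with
content. We do not address their capacitary result. There is also a recent
preprint \cite{AKN} involving weighted fractional Sobolev spaces, whose full text
was not available to us.

The proof below needs no weak type inequality for a content or a capacity, no
covering lemma and no choice of slowly decreasing levels. We tile $\R^n$ by cubes
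of edge length $2^{-k}$ for each $k\in\Z$. One telescoping sum through all scales
bounds $|u^*(x)-K|$ by a series, each term of which tends to zero as
$|x|\to\infty$. We discard the cubes on which the $k$th term, $k\geq1$, exceeds
$k^{-2}$. Counting these cubes shows that their union is thin, and outside it the
limit can be taken term by term.

The local ingredients are known. Property \eqref{half} of medians is
\cite[Lemma~2.5]{AKM}, and telescoping medians is standard. A version of
Lemma~\ref{lem}, together with summable thresholds at small scales, appears in
Karak's work on generalized Lebesgue points \cite[proof of Theorem~3.8]{Ka}, where
the exceptional set is estimated by a covering lemma. The series in
\eqref{series} is a relative of the dyadic potential of Hedberg and Wolff
\cite{HW}. Our contribution is the observation that this series, taken over all
scales, yields $K$, $E$ and the convergence together, and that a count at each
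separate scale suffices for thinness.

Section~\ref{preli} contains the definitions. Theorem~\ref{thm} is proved in
Section~\ref{main}, without using any result from the papers above, and
Corollary~\ref{cor} is proved in Section~\ref{lines}.

\section{Preliminaries}\label{preli}

A \emph{cube} is a product $Q=\prod_{i=1}^n[a_i,a_i+\ell)$, and $\ell(Q)=\ell>0$
is its edge length. We write $|A|$ for the Lebesgue measure of $A$. The Hausdorff
content $\mathcal H^\lambda_\infty(A)$ is the infimum of
$\sum_j\diam(A_j)^\lambda$ over all countable covers $\{A_j\}$ of $A$. It has the
same null sets as the Hausdorff measure $\mathcal H^\lambda$.

A measurable function $u:\R^n\to\R$ belongs to $\dot W^{s,p}_q(\R^n)$ if the
function
\begin{equation}\label{g}
g(z):=\left(\int_{\R^n}\frac{|u(y)-u(z)|^q}{|y-z|^{n+sq}}\,dy\right)^{1/q}
\end{equation}
is in $L^p(\R^n)$. We abbreviate $[u]:=\|g\|_{L^p(\R^n)}$.

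The \emph{median} $m_u(Q)$ of $u$ over a cube $Q$ is the largest $m\in\R$ for
which both $Q\cap\{u\geq m\}$ and $Q\cap\{u\leq m\}$ have measure at least
$|Q|/2$. (Any other such $m$ would serve equally well.) For every $c\in\R$,
\begin{equation}\label{half}
|u-c|\geq|m_u(Q)-c|\quad\text{on a subset of $Q$ of measure at least $|Q|/2$:}
\end{equation}
take the first of the two sets if $c\leq m_u(Q)$, and the second otherwise.

\begin{definition}
The \emph{precise representative} of $u$ is
\[
u^*(x):=\limsup_{Q\ni x,\ |Q|\to0}m_u(Q),\qquad x\in\R^n,
\]
where $Q$ runs over all cubes that contain $x$.
\end{definition}

\begin{definition}
We call $E\subset\R^n$ \emph{$(p,s)$-thin at infinity} if, for every
$\lambda>n-sp$,
\[
\lim_{R\to\infty}\mathcal H^\lambda_\infty(E\setminus B(0,R))=0.
\]
\end{definition}

\section{Proof of Theorem~\ref{thm}}\label{main}

Fix $u\in\dot W^{s,p}_q(\R^n)$ and let $g$ be as in \eqref{g}. For a cube $T$, put
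\[
w(T):=\ell(T)^s\inf_{z\in T}g(z).
\]

\begin{lemma}\label{lem}
There is $C=C(n,s,q)$ such that
\[
|m_u(Q)-m_u(T)|\leq C\,w(T)
\]
whenever the cubes $Q$ and $T$ intersect and $\ell(T)/2\leq\ell(Q)\leq\ell(T)$.
\end{lemma}

\begin{proof}
Let $z\in T$ and $\ell=\ell(T)$. Every $y\in Q$ satisfies
$|y-z|\leq2\sqrt n\,\ell$, so \eqref{half} with $c=u(z)$ gives
\[
g(z)^q\geq\frac{(\ell/2)^n}{2}\cdot
\frac{|m_u(Q)-u(z)|^q}{(2\sqrt n\,\ell)^{n+sq}}.
\]
That is, $|m_u(Q)-u(z)|\leq C_0\,\ell^sg(z)$ with $C_0=C_0(n,s,q)$. This also
applies with $T$ in place of $Q$. Hence
$|m_u(Q)-m_u(T)|\leq2C_0\,\ell^sg(z)$, and we take the infimum over $z\in T$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm}}]
For $k\in\Z$, let $\T_k$ be the partition of $\R^n$ into the cubes
$2^{-k}\big(v+[-\frac12,\frac12)^n\big)$, $v\in\Z^n$, and let $T_k(x)$ be the cube
of $\T_k$ that contains $x$. These partitions are not nested; what matters is that
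$T_k(0)$ is centred at the origin. Since
$w(T)^p\leq\ell(T)^{sp-n}\int_Tg^p$, we have
\begin{equation}\label{sum}
\sum_{T\in\T_k}w(T)^p\leq2^{k(n-sp)}[u]^p,
\qquad\text{and in particular}\qquad
w(T_k(x))\leq2^{k(n-sp)/p}[u].
\end{equation}

\smallskip
\textbf{Step 1:} \emph{The constant $K$.}
By Lemma~\ref{lem},
\[
|m_u(T_{k+1}(x))-m_u(T_k(x))|\leq C\,w(T_k(x)).
\]
The right-hand side is summable over $k\leq0$, by \eqref{sum} and $sp<n$. Thus
$K:=\lim_{k\to-\infty}m_u(T_k(x))$ exists in $\R$. It does not depend on $x$,
because $T_k(x)=T_k(0)$ as soon as $2^{-k-1}>|x|$.

Given any cube $Q\ni x$, choose $j\in\Z$ with $2^{-j-1}\leq\ell(Q)\leq2^{-j}$.
By Lemma~\ref{lem} again,
\[
|m_u(Q)-K|\leq|m_u(Q)-m_u(T_j(x))|+\sum_{k<j}|m_u(T_{k+1}(x))-m_u(T_k(x))|
\leq C\sum_{k\leq j}w(T_k(x)).
\]
Consequently,
\begin{equation}\label{series}
|u^*(x)-K|\leq C\sum_{k\in\Z}w(T_k(x))\qquad\text{for every }x\in\R^n.
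\end{equation}

\smallskip
\textbf{Step 2:} \emph{The set $E$.}
Call $T\in\T_k$ \emph{bad} if $k\geq1$ and $w(T)>k^{-2}$, and let $E$ be the union
of all bad cubes. By \eqref{sum}, at most $k^{2p}2^{k(n-sp)}[u]^p$ cubes of $\T_k$
are bad. Hence, for every $\lambda>n-sp$,
\[
\sum_{T\text{ bad}}\diam(T)^\lambda
\leq n^{\lambda/2}[u]^p\sum_{k\geq1}k^{2p}\,2^{-k(\lambda-n+sp)}<\infty.
\]
The set $E\setminus B(0,R)$ is covered by the bad cubes that are not contained in
$B(0,R)$. Their contribution to this convergent sum tends to zero as $R\to\infty$,
since any finitely many cubes eventually lie in $B(0,R)$. So $E$ is $(p,s)$-thin
at infinity.

\smallskip
\textbf{Step 3:} \emph{The limit.}
For fixed $k$ and $\varepsilon>0$, only finitely many $T\in\T_k$ have
$w(T)>\varepsilon$, by \eqref{sum}. Thus each term of the series in \eqref{series}
tends to zero as $|x|\to\infty$. For $x\notin E$, the $k$th term is at most
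$k^{-2}$ if $k\geq1$, and at most $2^{k(n-sp)/p}[u]$ if $k\leq0$. These bounds are
summable and independent of $x$, so we may pass to the limit term by term.
Therefore $u^*(x)\to K$ as $|x|\to\infty$, $x\notin E$.
\end{proof}

\begin{remark}
Theorem~\ref{thm} remains true if $g$ is only in weak $L^p$, that is, if
$A:=\sup_{t>0}t^p|\{g>t\}|<\infty$. Indeed, a cube $T\in\T_k$ with $w(T)>t$ lies
in $\{g>2^{ks}t\}$, so there are at most $At^{-p}2^{k(n-sp)}$ such cubes. In
particular, $w(T)^p\leq A2^{k(n-sp)}$ for all $T\in\T_k$. With $A$ in place of
$[u]^p$, these are the only consequences of \eqref{sum} that were used.
\end{remark}

\section{The case of radial and vertical limits}\label{lines}

For completeness, we include the projection argument of
\cite[Sections~5 and~6]{AKM}.

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
In case (i), let $d=1$ and $\pi(x)=x/|x|$. In case (ii), let $\pi$ be the
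orthogonal projection onto $V$. In both cases $\pi$ is $1$-Lipschitz on
$\R^n\setminus B(0,1)$, and $n-d>n-sp$. Hence the set
$F:=\bigcap_{R\geq1}\pi(E\setminus B(0,R))$ satisfies
\[
\mathcal H^{n-d}_\infty(F)
\leq\lim_{R\to\infty}\mathcal H^{n-d}_\infty(E\setminus B(0,R))=0,
\]
and so $\mathcal H^{n-d}(F)=0$. If $z\notin F$, then $\pi^{-1}(z)\cap E$ is
bounded. By Theorem~\ref{thm}, $u^*$ then tends to $K$ at infinity in
$\pi^{-1}(z)$.
\end{proof}

\begin{remark}
We state (i) for rays only. Its analogue for the full normal $d$-planes of a
sphere $\mathbb S^{n-d}\subset\R^{n-d+1}\times\{0\}$ (compare
\cite[Corollary~1.2]{AKM}) can fail when $2\leq d<sp<n$, because all these planes
contain the $x_n$-axis. Take $q=p$ and $\varphi\in C_c^\infty(B(0,\frac12))$ with
$\varphi(0)=1$, and set $u(x)=\sum_{j\geq1}\varphi(2^j(x-je_n))$. Then $u$ is
continuous and $[u]\leq[\varphi]\sum_{j\geq1}2^{-j(n-sp)/p}<\infty$, but
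$u(je_n)=1$ and $u((j+\frac12)e_n)=0$ for all $j\geq1$.
\end{remark}

\end{document}
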